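# Asymptotic stability of solitons in nonlocal nonlinear media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-dimensional bright solitons in a weakly nonlocal Kerr medium are asymptotically stable under all small perturbations of finite energy. The response is not truncated and may be any symmetric, exponentially localized function with positive second moment. For the exact solitons of the truncated model we give explicit bounds on the degree of nonlocality at which internal modes appear.

## I. Introduction

In a self-focusing nonlocal medium the index change is a weighted average of the intensity, and the envelope of a one-dimensional beam obeys

$$i\partial_z\psi+\tfrac12\partial_x^2\psi+\Delta n\,\psi=0,\qquad \Delta n=R*|\psi|^2. \tag{1}$$

We take the response $R$ to be real and even, with

$$\int R\,dx=1,\qquad \int e^{c|x|}|R|\,dx<\infty\ \text{ for some }c>0,\qquad \gamma=\frac12\int x^2R\,dx>0. \tag{2}$$

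It may change sign and may contain delta functions. Gaussian and rectangular responses are included, as is the exponential response used for diffusive media and liquid crystals. For a beam much wider than $R$ it is customary to truncate the index change to

$$\Delta n=|\psi|^2+\gamma\,\partial_x^2|\psi|^2. \tag{3}$$

Królikowski and Bang [1] found the solitons of model (3) exactly. They deduced the stability of the bright ones from the growth of the power with the propagation constant $\Gamma$. This is *orbital* stability, meaning that a perturbed beam stays near the soliton. Rigorous results of that kind are known for convolution nonlinearities [2] and for quasilinear ones such as (3) [3]. They do not say whether the beam sheds the perturbation and settles down. Indeed, the solitons simulated in [1] were left oscillating after a collision, and a recent account lists the asymptotic dynamics near quasilinear solitons as open [4].

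In a local Kerr medium the beam need not settle down, because there are periodically pulsating two-soliton states arbitrarily close to the soliton in $H^1$ [5,6]. Martel showed that a quintic term restores asymptotic stability in $H^1$ [6,7], and Rialland extended this to other near-cubic nonlinearities [8]. Collot and Germain treated localized perturbations under spectral assumptions [9], and Martel and Rialland excluded internal modes for small Zakharov solitons [10]. The asymptotic stability results [6–9] all concern local nonlinearities. We know of none for model (1) or (3).

Here we show that weak nonlocality by itself makes the soliton asymptotically stable. Put $\epsilon=\sqrt{2\Gamma}$ and $t=\Gamma z$, and measure $\psi$ in units of $\epsilon$ and $x$ in units of $1/\epsilon$. Then

$$i\partial_t\psi+\psi''+2(\mathcal R|\psi|^2)\psi=0, \tag{4}$$

where, for models (1) and (3) respectively,

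$$\mathcal Rf=\int R(s)f(x-\epsilon s)\,ds,\qquad\quad \mathcal R=1+\frac g4\partial^2 . \tag{5}$$

Here $g=4\gamma\rho_0$, and $\rho_0=2\Gamma$ is the peak intensity of the exact soliton. Solitons $e^{i\omega t}u_\omega$ satisfy

$$-u_\omega''+\omega u_\omega=2(\mathcal Ru_\omega^2)u_\omega , \tag{6}$$

and the unperturbed one has $\omega=1$. We write $\|\cdot\|$ for the $L^2$ norm, $\langle f,h\rangle=\mathrm{Re}\int f\bar h$, and $\chi=\mathrm{sech}\,\mu y$ with a fixed small $\mu>0$.

We call the soliton *asymptotically stable* if every solution with sufficiently small $\delta=\|\psi(0)-u_1\|_{H^1}$ has the form

$$\psi=e^{i\theta(t)+iv(t)y}\,[u_{\omega(t)}(y)+\eta(y,t)],\qquad y=x-X(t), \tag{7}$$

with

$$\|\eta\|_{H^1}+|\omega-1|+|v|\le C\delta,\qquad \int_0^\infty\|\chi\eta\|_{H^1}^2\,dt\le C\delta^2, \tag{8}$$

and, as $t\to\infty$,

$$\omega\to\omega_+,\qquad v\to v_+,\qquad \eta\to0\ \text{ uniformly on bounded intervals}. \tag{9}$$

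No symmetry or additional decay is required of the perturbation. We prove two results.

**(A)** *For every response satisfying (2) there is $\Gamma_0>0$ such that the bright solitons of the full model (1) which continue the Kerr soliton are asymptotically stable for $0<\Gamma<\Gamma_0$.*

**(B)** *The exact bright solitons of model (3) have no internal mode and no threshold resonance for $0<\gamma\rho_0\le1/5$. In this range every solution with small $\delta$ that is continuous in $H^2$ obeys (8) on its interval of existence, with constants independent of that interval, and obeys (9) if it is global. For $\gamma\rho_0\ge3/10$ an internal mode exists.*

## II. Relaxation criterion

We first reduce the problem to a linear one, without assuming that the nonlocality is weak. To cover both models let $\mathcal R=K*{}+b\,\partial^2$, where $b\ge0$ and $K$ is real and even with $\int e^{4\mu|s|}|K|\,ds<\infty$. Let $u_\omega$ be real even solutions of Eq. (6) such that $\omega\mapsto\chi^{-4}u_\omega$ is a $C^2$ map into $H^4$ near $\omega=1$. If $b>0$ we also require $u_\omega>0$ and $yu_\omega'\le0$.

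Dropping the index $\omega$, we introduce

$$L_-=-\partial^2+\omega-V,\qquad V=2\mathcal Ru^2,\qquad L_+f=L_-f-4u\mathcal R(uf). \tag{10}$$

Equation (6) gives $L_-u=L_+u'=0$, $L_-(yu)=-2u'$ and $L_+\partial_\omega u=-u$. On $\eta=\eta_1+i\eta_2$ we impose

$$\langle\eta_1,u\rangle=\langle\eta_1,yu\rangle=\langle\eta_2,u'\rangle=\langle\eta_2,\partial_\omega u\rangle=0. \tag{11}$$

We make two assumptions at $\omega=1$.

(i) The power satisfies $\partial_\omega\|u_\omega\|^2>0$, and under the constraints (11)

$$\langle L_+\eta_1,\eta_1\rangle+\langle L_-\eta_2,\eta_2\rangle\ge c\|\eta\|_{H^1}^2,\qquad c>0. \tag{12}$$

(ii) There is no *mode*, by which we mean a real pair $(f,h)\neq0$ with

$$L_+f=\lambda h,\qquad L_-h=\lambda f,\qquad \lambda>0,\qquad f',h'\in L^2. \tag{13}$$

This covers internal modes ($\lambda<1$), threshold resonances ($\lambda=1$) and embedded eigenvalues.

The next two steps adapt the modulation theory of [11] and the first virial estimate of [6,12] to the nonlocal terms. The third takes the place of the second virial estimate of those papers. Cuccagna and Maeda use Kato smoothing at the same point [13], whereas we need only compactness.

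**Modulation.** By (i) and the implicit function theorem, a beam near the soliton has a locally unique decomposition (7) obeying (11). The conserved quantities are $P=\|\psi\|^2$, $\mathcal M=\mathrm{Im}\int\bar\psi\psi'$ and $E=\|\psi'\|^2-\langle|\psi|^2,\mathcal R|\psi|^2\rangle$.

Put $\omega_0=\omega(0)$ and $\mathcal L\eta=L_+\eta_1+iL_-\eta_2$. Then

$$P=\|u_\omega\|^2+\|\eta\|^2,\qquad \mathcal M=vP+O(\|\eta\|_{H^1}^2),$$

$$E-\mathcal M^2/P+\omega_0P=(E+\omega_0P)[u_{\omega_0}]+\langle\mathcal L\eta,\eta\rangle+O(\|\eta\|_{H^1}^3+|\omega-\omega_0|^2).$$

The first line shows that the changes of $\omega$ and $v$ are quadratic in $\eta(t)$ and $\eta(0)$. Since (12) persists for $\omega$ near 1, the second line and a continuity argument give the first bound in (8). For $b=0$ the nonlinearity is locally Lipschitz on $H^1$, so this bound also makes the solution global.

Substituting (7) into Eq. (4) we obtain

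$$i\partial_t\eta=\mathcal L\eta-N+(m_1+m_2y+im_3\partial)(u+\eta)-im_4\partial_\omega u, \tag{14}$$

where

$$N=2u\mathcal R|\eta|^2+2\eta\mathcal Rn,\qquad n=2u\eta_1+|\eta|^2,\qquad m=(\dot\theta-v\dot X+v^2-\omega,\ \dot v,\ \dot X-2v,\ \dot\omega).$$

The operator $\mathcal R$ is bounded from $H^1$ to $H^{-1}$ with any weight $\chi^j$, $|j|\le4$, and multiplication by an $H^1$ function is bounded on $H^{\pm1}$. When (11) is differentiated in $t$, the term $\mathcal L\eta$ drops out by the identities following (10). The matrix multiplying $m$ is invertible by (i). Hence

$$\|\chi^2N\|_{H^{-1}}+|m|\le C\|\chi\eta\|_{H^1}^2. \tag{15}$$

**Outward momentum.** For $0<\alpha\le1/2$ define

$$\zeta=\chi^\alpha,\quad \Phi=\int_0^y\zeta^2,\quad \Lambda=2\Phi\partial+\Phi',\quad D=\|(\zeta\eta)'\|,\quad \ell=\|\chi\eta\|.$$

Constants written $C$ are independent of $\alpha$. We have $|\Phi|\le|y|$, $|\Phi|\le C_\alpha$ and $\|\chi\eta\|_{H^1}\le C(D+\ell)$.

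The derivative of $I=\int\Phi\,\mathrm{Im}(\bar\eta\eta')$ is $\langle i\partial_t\eta,\Lambda\eta\rangle$. We evaluate it for $H^2$ solutions, first cutting off $\Phi$ at infinity to handle the factor $y$. For $b=0$ the resulting integral estimate extends to $H^1$ by density.

The terms containing $m$ contribute at most $C_\alpha\delta|m|$, because

$$\langle\eta,\Lambda\eta\rangle=0,\quad \langle y\eta,\Lambda\eta\rangle=-\int\Phi|\eta|^2,\quad \langle i\eta',\Lambda\eta\rangle=-\int\Phi'\,\mathrm{Im}(\bar\eta\eta').$$

For the rest we use $\mathcal L\eta-N=-\eta''+(\omega-V)\eta-2(\mathcal Rn)(u+\eta)$ and $\mathrm{Re}[(u+\bar\eta)\Lambda\eta]=(\Phi n)'-\eta_1\Lambda u$. These give

$$\begin{aligned}\langle\mathcal L\eta-N,\Lambda\eta\rangle={}&2D^2-\alpha\mu^2\|\chi\zeta\eta\|^2+\int\Phi V'|\eta|^2\\&-2\langle\mathcal Rn,(\Phi n)'\rangle+2\langle\mathcal Rn,\eta_1\Lambda u\rangle .\end{aligned} \tag{16}$$

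The part of the second line proportional to $b$ equals

$$3b\int\Phi'n'^2-b\int\Phi'''n^2-2b\int n'(\eta_1\Lambda u)'.$$

We now sort the terms by their degree in $\eta$. Apart from $2D^2$, the only quadratic term with two derivatives is

$$8b\int(\Phi'u^2-\Phi uu')\,\eta_1'^2\ge0.$$

The other quadratic terms have exponentially localized coefficients and are bounded by $C\ell(D+\ell)$. Each cubic term contains $u$ or one of its derivatives, and is bounded by $C\delta(D+\ell)^2$.

The quartic terms are not localized. With $p=|\eta|^2$, the symmetry of $K$ gives

$$2\langle K*p,(\Phi p)'\rangle=\iint K(s)p(y-s)\big\{\Phi'(y)p(y)+[\Phi(y)-\Phi(y-s)]p'(y)\big\}\,ds\,dy.$$

Furthermore,

$$\Phi'(y)+|\Phi(y)-\Phi(y-s)|\le(1+|s|)e^{\mu|s|}\zeta(y)\zeta(y-s),\qquad |\Phi'''|\le C\zeta^2.$$

All quartic terms are therefore bounded by $C\|r\|_{H^1}^2$, where $r=\zeta|\eta|^2$. This function satisfies $r'-\alpha\mu\tanh(\mu y)\,r=2\,\mathrm{Re}[\bar\eta(\zeta\eta)']$. Squaring and integrating by parts yields

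$$\|r'\|^2+\alpha^2\mu^2\|r\|^2\le4\|\eta\|_\infty^2D^2 .$$

Altogether $\dot I\ge2D^2-C\ell(D+\ell)-C_\alpha\delta(D+\ell)^2$, while $|I|\le C_\alpha\delta^2$. Let $\|\cdot\|_T$ be the $L^2$ norm over a finite interval $0<t<T$. For $\delta$ small, depending on $\alpha$, we conclude that

$$\|D\|_T\le C_0\|\ell\|_T+C_\alpha\delta, \tag{17}$$

where $C_0$ is independent of both $\alpha$ and $T$.

**Localized part.** It remains to bound $\ell$ by a small multiple of $D$. For $U=(U_1,U_2)$ let $\mathcal AU=(L_-U_2,-L_+U_1)$, and let $\Pi U$ be the vector of the four products (11). Both are taken at $\omega=1$ and extended linearly to complex $U$. We claim that for every $\nu>0$ there are $\alpha$ and $C_\nu$ such that

$$\|\chi U\|\le\nu\|(\chi^\alpha U)'\|+C_\nu\big(\|\chi^2(\mathcal A-i\lambda)U\|_{H^{-1}}+|\Pi U|\big) \tag{18}$$

for all real $\lambda$ and all $U\in H^1$.

If not, there are sequences $\alpha_j\to0$, $\lambda_j$ and $U^j$ with $\|\chi U^j\|=1$ and $\|(\chi^{\alpha_j}U^j)'\|\le1/\nu$, along which the last bracket tends to zero. The functions $\chi^{\alpha_j}U^j$ are equicontinuous and bounded by $C(1+|y|)^{1/2}$. A subsequence converges locally uniformly to some $U$ with $U'\in L^2$. By dominated convergence $\chi U^j\to\chi U$ in $L^2$, so that $U\ne0$ and $\Pi U=0$.

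Since $\chi U^j$ is bounded in $H^1$, the sequence $\chi^2\mathcal AU^j$ is bounded in $H^{-1}$. So is $\lambda_j\chi^2U^j$, and hence $\lambda_j$ is bounded. Passing to a weak limit we find $\mathcal AU=i\lambda U$.

If $\lambda\neq0$, the real or imaginary part of $(U_1,\mp iU_2)$ is a mode, contrary to (ii). If $\lambda=0$, then $U$ is tempered and $(1-\partial^2)U\in H^{-1}$. Thus $U\in H^1$, and (12) forces $U=0$. This proves (18).

Now take $U=(\eta_1,\eta_2)$. Equations (14) and (15), with $|\omega-1|\le C\delta$, give

$$\|\chi^2(\partial_tU-\mathcal AU)\|_{H^{-1}}+|\Pi U|\le C\delta(D+\ell).$$

Multiply $U$ by the cutoff $\min(1,t,T-t)_+$, apply (18) to its Fourier transform in $t$, and use Plancherel's theorem. The two end intervals contribute $O(\delta)$, and therefore

$$\|\ell\|_T\le\nu\|D\|_T+C_\nu'\,\delta\,(1+\|D\|_T+\|\ell\|_T). \tag{19}$$

Choose first $\nu=1/(2C_0)$, then $\alpha$ as in (18), and finally $\delta$ small. Equations (17) and (19) bound $\|D\|_T+\|\ell\|_T$ by a constant times $\delta$, uniformly in $T$. This is the second bound in (8).

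For a global solution, Eq. (15) now shows that $\dot\omega$ and $\dot v$ are integrable, so $\omega$ and $v$ converge. The function $\|\chi^2\eta\|^2$ is integrable and, by Eq. (14), has a bounded derivative. It therefore tends to zero, and interpolation with the $H^1$ bound gives (9).

We have thus shown that *conditions (i) and (ii) imply (8), and also (9) for global solutions, at any degree of nonlocality.*

## III. Exact solitons

We now verify the criterion for $\mathcal R=1+g\partial^2/4$. The Kerr case $g=0$ is included for later use.

The solitons satisfy $(1+gu^2)u'^2=u^2(\omega-u^2)$ [1]. They are positive, decreasing in $|y|$, exponentially localized and smooth in $\omega$. Their power is

$$P=\sqrt\omega+\frac{1+g\omega}{\sqrt g}\tan^{-1}\sqrt{g\omega},$$

so $dP/d\omega>0$.

Both $L_\pm$ are Sturm–Liouville operators, with essential spectrum $[1,\infty)$ at $\omega=1$. Since $u>0$, we have $L_-\ge0$ with kernel spanned by $u$. Since $u'$ has one zero, $L_+$ has exactly one negative eigenvalue. The inequality $\langle L_+^{-1}u,u\rangle=-\frac12dP/d\omega<0$ then makes $L_+$ nonnegative on the complement of $u$, with $u'$ as its only null direction [11]. The constraints (11) remove both null directions, and (i) follows.

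To examine (ii), put $\omega=1$ and

$$\rho=u^2,\quad a=1+g\rho,\quad q=1-\frac1a,\quad q_0=\frac g{1+g},\quad \sigma=-\frac{u'}u.$$

Then $0\le q\le q_0$, and the first integral gives

$$\sigma^2=\frac{1-\rho}a=1-\frac q{q_0},\qquad \sigma'=\frac{(1+g)\rho}{a^2}=\frac{q(1-q)}{q_0},\qquad q'=-2\sigma q(1-q). \tag{20}$$

At $g=0$ the ratio $q/q_0$ is read as $\rho$. The exact profile is $y=\tanh^{-1}\sigma+\sqrt g\tan^{-1}(\sqrt g\,\sigma)$.

**Factorization.** With $S=\partial+\sigma$ we have $L_-=S^*S$. We claim that

$$SS^*=M_-\equiv-\partial^2+1-\frac{q^2}{q_0},\qquad SL_+S^*=S^*M_+S,\quad M_+\equiv-\sqrt a\,\partial^2\sqrt a+1+q. \tag{21}$$

This is a quasilinear version of the factorization in [6,14]. The first identity follows directly from (20).

For the second we use the stress of an arbitrary intensity profile $r>0$,

$$\Sigma=-r^2-\tfrac12r(\ln r)''-\tfrac g4(2rr''-r'^2),\qquad \Sigma'=r\Big[-\frac{(\sqrt r)''}{\sqrt r}-2\mathcal Rr\Big]'.$$

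It vanishes for $r=\rho$. Linearizing with $\delta r=2uf$ gives $(\delta\Sigma)'=uSL_+f$.

Take $f=S^*(u\xi)$, so that $\delta r=-2(\rho\xi)'$. A constant $\xi$ is a translation and gives $\delta\Sigma=0$. Hence $\delta\Sigma=-uM(u\xi')$, where $M$ is a second-order operator with leading term $-a\partial^2$. Since $S(u\xi)=u\xi'$, this means $SL_+S^*=S^*MS$. It follows that $S^*(M-M^*)S=0$, so $M$ is symmetric and is determined by $Mu$.

The choice $\xi=y$ is a dilation $\rho\to s\rho(sy)$, under which the three terms of $\Sigma$ have degrees 2, 3 and 4. The first two equal $-\rho^2$ and $\rho\sigma'$, and all three sum to zero. Therefore $Mu=(4\rho-2\sigma')u$.

On the other hand, $(\sqrt a\,u)'=(1+q)\sqrt a\,u'$ and $\sqrt a(\sqrt a\,u')'=(1-2\rho)u$. Thus

$$M_+u=2[(1+q)\rho-q\sigma^2]u=(4\rho-2\sigma')u,$$

which proves $M=M_+$.

Equation (21) implies $S^2L_+L_-=M_-M_+S^2$. Given a mode $(f,h)$, the functions $F=S^2h$ and $H=M_+F/\lambda$ therefore solve

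$$M_+F=\lambda H,\qquad M_-H=\lambda F. \tag{22}$$

This map is injective. Indeed $\lambda^2Sh=S^*M_+F$, and $Sh=0$ implies $f=0$ and then $h=0$.

The coefficients of (13) and (22) converge exponentially at infinity. Their solutions behave there like those of $(-\partial^2+1\mp\lambda)(f\pm h)=0$. Consequently $F$ and $H$ decay exponentially if $\lambda\ne1$. If $\lambda=1$, they converge exponentially to a common constant at each end. Their derivatives decay in both cases.

**Absence of modes.** For $\lambda>1$ we use a convexity argument of the kind known for power nonlinearities [15]. After normalization, $(F,H)\sim(1,-1)e^{-\sqrt{1+\lambda}\,y}$ as $y\to+\infty$. Equation (22) reads

$$\sqrt a(\sqrt aF)''=(1+q)F+\lambda(-H),\qquad (-H)''=(1-q^2/q_0)(-H)+\lambda F,$$

and all its coefficients are positive. On any right half-line where $\sqrt aF$ and $-H$ are positive, they are convex and decreasing. They therefore stay positive on the whole line and cannot decay at $-\infty$. So there is no mode with $\lambda>1$, for any $g\ge0$.

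For $0<\lambda\le1$, multiplying Eqs. (22) by $F$ and $H$ and adding gives $J_\lambda=0$, where

$$J_\lambda=\int\Big[(\sqrt aF)'^{\,2}+H'^2+(1+q)F^2+\Big(1-\frac{q^2}{q_0}\Big)H^2-2\lambda FH\Big]dy. \tag{23}$$

If $g=0$, this forces $\lambda=1$ and $F=H=\text{const}$. Up to a factor, the Kerr soliton $Q=\mathrm{sech}\,y$ thus has a single mode, the known resonance

$$\lambda=1,\qquad f=f_0\equiv1-2Q^2,\qquad h=1. \tag{24}$$

Let now $g>0$. We have $(1+q)F^2-2\lambda FH\ge-H^2/(1+q)$. For any smooth localized $k$, the inequality $\int(H'+kH)^2\ge0$ gives $\int H'^2\ge\int(k'-k^2)H^2$. Hence

$$J_\lambda\ge\int WH^2,\qquad W=k'-k^2+\frac q{1+q}-\frac{q^2}{q_0}.$$

Choosing $k=\sigma\,(q/2+3q^2/20)$ and using (20), we find

$$\frac W{q^2}=(1-q)\Big(\frac1{2q_0}+\frac3{20}\Big)-\frac1{1+q}+\sigma^2\Big(\frac{3q}5-\frac{9q^2}{400}\Big). \tag{25}$$

The last term is nonnegative. For $g\le4/5$ we have $q\le q_0\le4/9$, so

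$$(1-q^2)\Big(\frac1{2q_0}+\frac3{20}\Big)\ge\frac{65}{81}\cdot\frac{51}{40}>1.$$

Thus $W>0$, and $J_\lambda=0$ forces $H=0$ and then $F=0$. Condition (ii) holds for $0<\gamma\rho_0\le1/5$, and Sec. II gives the stability statement in (B).

**Onset of internal modes.** Insert the trial pair $F=a^{-1/2}$, $H=1$ into (23):

$$J_1=\int\big[2(1-a^{-1/2})-(1+1/q_0)q^2\big]dy.$$

Let $A=g^{-1/2}\tan^{-1}\sqrt g$. Taking $\sigma$ as the variable, with $a=(1+g)/(1+g\sigma^2)$, gives $\int q^2=2q_0[(1+g)A-1]$. For $y>0$ we have $\int_0^ya^{-1/2}=\tanh^{-1}\sqrt{1-\rho}$, and subtracting this from the exact profile gives $\int(1-a^{-1/2})=2gA-\ln(1+g)$. Therefore

$$\tfrac12J_1=\frac{1+2g}{1+g}-A-\ln(1+g). \tag{26}$$

At $g=6/5$ this is less than $1.5455-0.7584-0.7884<0$. Since $A=\int_0^1(1+gs^2)^{-1}ds$, its derivative is at most $1/(4g)-g/(1+g)^2$, which is negative for $g>1$. So $J_1<0$ for all $g\ge6/5$, and it stays negative when $F$ and $H$ are multiplied by the same sufficiently wide cutoff.

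The self-adjoint operator with quadratic form $J_\lambda$ has essential spectrum $[1-\lambda,\infty)$. The bottom of its spectrum is continuous in $\lambda$, positive at $\lambda=0$ and negative at $\lambda=1$. It vanishes at some $\lambda\in(0,1)$, where it must be an eigenvalue. This gives a decaying solution of (22).

The adjoint identity $L_-L_+S^{*2}=S^{*2}M_+M_-$ shows that $f=S^{*2}H$, $h=L_+f/\lambda$ is an internal mode. It is nonzero because $S^*$ annihilates only multiples of the growing function $1/u$. This completes the proof of (B).

The collision simulated in [1] has $\gamma\rho_0=0.1$. The oscillations reported there are therefore not due to an internal mode of the individual solitons.

## IV. General response

We return to the full model, $\mathcal Rf=\int R(s)f(y-\epsilon s)\,ds$, and fix $\mu=1/8$. Let $Y^j$ be the space with norm $\|\chi^{-4}f\|_{H^j}$. Instead of truncating the response, we use the exact representation

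$$\mathcal R=1+\gamma\epsilon^2\partial^2\mathcal K,\qquad \mathcal Kf=\int R_2(s)f(y-\epsilon s)\,ds,\qquad R_2(s)=\frac1\gamma\int_{|s|}^\infty(r-|s|)R(r)\,dr. \tag{27}$$

By (2), $R_2$ is exponentially localized and $\int R_2=1$. Hence $\mathcal K$ is uniformly bounded on $Y^j$ and tends strongly to the identity as $\epsilon\to0$.

As a map from even functions in $Y^4$ to those in $Y^2$, Eq. (6) is a smooth $O(\epsilon^2)$ perturbation of the Kerr equation. The Kerr linearization $L_+^0=-\partial^2+1-6Q^2$ is invertible between these spaces. The contraction principle thus gives a locally unique family $u_\omega$, smooth in $\omega$. At $\omega=1$,

$$u=Q+\gamma\epsilon^2\phi+o(\epsilon^2),\qquad V=2Q^2+\gamma\epsilon^2V_1+o(\epsilon^2) \tag{28}$$

in $Y^4$ and $Y^2$ respectively. The correction solves $L_+^0\phi=2Q(Q^2)''=8Q^3-12Q^5$. Since $L_+^0Q=-4Q^3$ and $L_+^0Q^3=-8Q^3+6Q^5$, we obtain

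$$\phi=2(Q-Q^3),\qquad V_1=4Q\phi+2(Q^2)''=16Q^2-20Q^4.$$

Condition (i) holds for the Kerr soliton. It persists for small $\epsilon$, because the quadratic forms, the constraints and $\partial_\omega\|u_\omega\|^2$ all converge. Condition (ii) fails at $\epsilon=0$, so we must follow the resonance (24).

Suppose that modes $(f,h,\lambda)$ exist along a sequence $\epsilon\to0$, normalized by $\|\chi f\|^2+\|\chi h\|^2=1$. Write Eq. (13) as

$$(1-\partial^2)f-\lambda h=G_1,\qquad (1-\partial^2)h-\lambda f=G_2. \tag{29}$$

Convolution with $R$ is uniformly bounded on the weighted $L^2$ spaces, so $\|\chi^{-3}G_{1,2}\|\le C$. It follows that $f-h$ decays exponentially, and so does $f+h$ if $\lambda<1$.

Put $\kappa^2=1-\lambda$. For $\kappa^2\le1/64$, variation of constants from $\pm\infty$ and the condition $f'+h'\in L^2$ give

$$f+h=c_\pm e^{-\kappa|y|}+O(e^{-3|y|/8}),\qquad \pm y>0. \tag{30}$$

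The remainder and its derivative are estimated uniformly along the sequence. For $\lambda>1$ the free solutions oscillate, and $c_\pm=0$.

Multiply Eqs. (29) by $2yf'+f$ and $2yh'+h$, add, and integrate. The undifferentiated terms combine to $[y(f^2+h^2-2\lambda fh)]'$, and all boundary terms vanish, also for $\lambda=1$. We obtain

$$2\|f'\|^2+2\|h'\|^2=\langle G_1,2yf'+f\rangle+\langle G_2,2yh'+h\rangle\le C(1+\|f'\|+\|h'\|).$$

Thus $f'$ and $h'$ are bounded in $L^2$. Pairing (13) with $u$, $u'$, $yu$ and $\partial_\omega u$ also shows that $(f,h)$ obeys the constraints (11).

The compactness argument following Eq. (18) now applies. The frequencies $\lambda$ are bounded, and a subsequence converges to a nonzero solution of the Kerr problem with derivative in $L^2$. The limit $\lambda=0$ is excluded by (12), so the limit is the resonance (24). After multiplication by a constant we therefore have

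$$\lambda\to1,\qquad (f,h)\to(f_0,1)\ \text{ locally uniformly},\qquad |f|+|h|\le C(1+|y|)^{1/2}.$$

In particular $f+h\to2\tanh^2y$. Evaluating (30) at a large fixed $|y|$ shows that eventually $c_\pm\ge1$, and hence $\lambda\le1$.

Next multiply the two equations (13) by $f_0$ and $1$, add, and integrate by parts. Using $L_+^0f_0=1$, $L_-^01=f_0$ and Eqs. (27) and (28), we find

$$\begin{aligned}\int(1-\lambda)(f+f_0h)\,dy&=-\langle f,(L_+-L_+^0)f_0\rangle-\langle h,(L_--L_-^0)1\rangle\\&=-\gamma\epsilon^2[\beta+o(1)],\end{aligned} \tag{31}$$

where

$$\beta=4\int(Qf_0)'^{\,2}-\int V_1(1+f_0^2)-8\int Q\phi f_0^2 .$$

Here $(Qf_0)'^{\,2}=Q^2(1-Q^2)(1-6Q^2)^2$, and $\int Q^{2j}=2,\ \frac43,\ \frac{16}{15},\ \frac{32}{35}$ for $j=1,\dots,4$. Consequently

$$\beta=\frac{1240-608-352}{105}=\frac83 .$$

The right side of Eq. (31) is negative for small $\epsilon$. The left side vanishes if $\lambda=1$. If $\lambda<1$ it is positive, because by (30)

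$$\int(f+f_0h)=\int(f+h)-2\int Q^2h\ge\frac2\kappa-C,\qquad \kappa\to0.$$

This contradiction proves (ii) for all small $\epsilon>0$. Section II with $b=0$ then gives (A).

Equation (31) is a nonlocal form of the edge-bifurcation condition of Pelinovsky, Kivshar and Afanasjev [16]. Solved formally, it gives $\kappa\simeq-\frac23\gamma\epsilon^2$. The negative sign means that nonlocality turns the Kerr resonance into a spatially growing solution rather than a bound state.

To summarize, bright solitons of the untruncated model (1) are asymptotically stable in the energy space whenever the beam is sufficiently wide compared with the response. A nonnegative response has $\gamma>0$ unless it is a delta function. For nonnegative, exponentially localized responses, low-power solitons are therefore asymptotically stable *if and only if the medium is nonlocal*.

For the exact solitons of model (3), the first internal mode appears between $\gamma\rho_0=1/5$ and $3/10$. Up to $1/5$, every global solution starting near the soliton relaxes to a nearby soliton. We have not proved global existence for that model, and the bound $\Gamma_0$ in (A) is not explicit. Dark solitons, and bright solitons that carry an internal mode, are not treated here.
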